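# Past modalities leave the until-free logic of Mazurkiewicz traces EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Walukiewicz shows that temporal logic over the global states of a Mazurkiewicz trace is non-elementary, owing to nested until operators. Its until-free future fragment is EXPSPACE-complete. To our knowledge, no elementary bound was known once past modalities are added.

We prove that the until-free logic with both future and past is EXPSPACE-complete, over finite and over infinite traces. We then determine the complexity of finite satisfiability for every fixed alphabet. It is PSPACE-complete if the dependence graph is complete, NEXPTIME-complete if that graph is any other cograph, and EXPSPACE-complete otherwise. Finally, we show that the whole two-variable first-order logic of global states is elementary. The proofs use covering and contraction arguments that have loose analogues in interval temporal logic.

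## 1. Introduction

Temporal logics for Mazurkiewicz traces describe concurrent runs without choosing an interleaving. *Global* logics are evaluated at configurations, that is, at consistent snapshots of all processes. They express global invariants directly, but at a high cost. The logic LTrL is as expressive as first-order logic [TW02, DG02] and its satisfiability problem is non-elementary [Wal05]. The logic ISTL is undecidable in the presence of until [AP99, AMP05]. Two remedies have been studied.

- *Restrict the points of evaluation.* Local logics are evaluated at single events. They can be expressively complete and yet belong to PSPACE [GM02, GK07], but they have no modalities that range over snapshots.

- *Restrict the modalities.* Walukiewicz proved that LTrL is EXPSPACE-complete when until is replaced by "eventually" [Wal05]. Alur, McMillan, and Peled gave an exponential-space procedure for the corresponding fragment of ISTL [AMP05].

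The results of the second kind concern modalities that move to the future. The past cannot be eliminated from an until-free logic, even over words (Section 2). The automata constructions of [GMP98, BL03] also address future logics, and are non-elementary in general. For a global logic that can move in both directions, the only upper bound we know of is the non-elementary one obtained through first-order logic.

A similar gap arose for interval temporal logics under the homogeneity assumption. Bozzelli, Montanari, Peron, and Sala [BMPS24] closed it for the logic of prefixes, sub-intervals, and temporal neighborhood. They view a model as a two-dimensional grid and show that columns of the same type never overtake one another. Most columns are therefore *covered* by others and can be ignored. What remains of a row is a small *blueprint*, and the part of a model between two equal blueprints can be *contracted*.

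In this paper, we study a similar grid, the lattice of configurations, which has one dimension for each process. Let UTL be the global logic with the modalities next, previous, eventually, and once. We prove three results.

1. Satisfiability for UTL is EXPSPACE-complete, over finite and over infinite traces. The alphabet may be part of the input, and the upper bound also holds for model checking.

2. Over a fixed alphabet, the complexity of finite satisfiability depends only on the dependence graph, as shown below. The lower bounds use only future modalities.

   | Dependence graph | Complexity |
   |---|---|
   | complete | PSPACE-complete |
   | not complete, no induced path on four vertices | NEXPTIME-complete |
   | has an induced path on four vertices | EXPSPACE-complete |

3. Two-variable first-order logic over configurations, which contains UTL, is elementary. Three variables are non-elementary already over words [Sto74].

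Some ingredients have other origins. That conjunctions of local conditions define sublattices of configurations is a basic fact of predicate detection [GaM01]. Extremal configurations of such sets are used for future logics in [AMP05, OG07]. Our thresholds resemble the rankers of two-variable logic on words [WI09], and the bounded families of minimal intervals in [DMPS23]. The first row of the table is essentially due to Sistla and Clarke [SC85], and EXPSPACE-hardness for a suitable alphabet is due to Walukiewicz [Wal05]. The main new point is that exponentially many thresholds suffice however often a formula alternates between past and future.

Section 2 gives an informal account of the setting, and Section 3 defines the logic. Section 4 establishes the spatial properties on which the upper bounds rest. Sections 5, 6, and 7 prove the EXPSPACE, NEXPTIME, and two-variable bounds. Section 8 proves the lower bounds, and Section 9 lists what remains open.

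## 2. An informal account of global logics

Consider two processes $p$ and $q$. A configuration is a point $(i,j)$ of the plane, where $i$ and $j$ count the events that $p$ and $q$ have executed. If the processes never synchronize, the configurations fill a rectangle. Each synchronization removes the points at which only one of them has executed it. The modality $\mathsf F$ inspects the upper right quadrant of the current point, and $\mathsf P$ inspects the lower left one. With $\mathsf G=\neg\mathsf F\neg$, the formula

$$\mathsf G\big(\mathit{crit}@p\wedge \mathit{crit}@q\ \to\ \mathsf P(\mathit{grant}@p\wedge \mathit{grant}@q)\big)$$

says that the processes can be in their critical sections together only after a snapshot in which both held a grant.

This picture is close to the compass structures of [BMPS24]. In both cases, formulas are evaluated at tuples of positions, while the atomic information is attached to single positions.

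Past modalities add expressive power. Over one process with three actions, consider the property "$b$ occurs, and no $a$ precedes its first occurrence". It is easily written with $\mathsf F$ and $\mathsf P$, but it cannot be written with next and eventually alone [CPP93].

## 3. The logic UTL

A *distributed alphabet* consists of a finite non-empty set $\Sigma$ of actions, a set of $k$ processes, and a non-empty set $\mathrm{loc}(a)$ of processes for each action $a$. Two actions are *dependent* if they share a process. The *dependence graph* joins distinct dependent actions.

A *letter* is a pair consisting of an action and a set of propositions. The *trace* of a finite or infinite word of letters has the positions of the word as its *events*. Its order is generated by the pairs $(e,f)$ such that $e$ occurs before $f$ and their actions are dependent. Incomparable events are *concurrent*.

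The events whose actions involve process $p$ form a chain $p(1),p(2),\dots$. We write $\ell(p,i)$ for the letter of $p(i)$, and let $\ell(p,i)$ be a blank if there is no such event.

A *configuration* is a finite downward closed set of events. Equivalently, it is a finite set that contains an initial segment of each process. We write $c_p$ for the number of $p$-events in $c$, and call the possible values of $c_p$ the *positions* of $p$. Inclusion, union, and intersection of configurations correspond to coordinatewise comparison, maximum, and minimum.

We write $c\to_a d$ if $d$ is obtained by adding to $c$ one event with action $a$. Then $d$ is the unique *$a$-successor* of $c$, and $c$ is the unique *$a$-predecessor* of $d$.

**Lemma 3.1.** *A configuration $c$ has an $a$-successor if and only if $\ell(p,c_p+1)$ has action $a$ for all $p\in\mathrm{loc}(a)$. It has an $a$-predecessor if and only if $\ell(p,c_p)$ has action $a$ for all $p\in \mathrm{loc}(a)$.*

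*Proof.* Necessity is clear. Under the first condition, all the events $p(c_p+1)$ with $p\in\mathrm{loc}(a)$ equal the first $a$-event outside $c$. Adding it keeps an initial segment on every process. The second claim is symmetric. ∎

Formulas of UTL are given by the grammar

$$\varphi::= r@p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle a\rangle\varphi\mid\langle a^-\rangle\varphi\mid\mathsf F\varphi\mid\mathsf P\varphi ,$$

where $r$ is a proposition. They are evaluated at configurations as follows:

- $c\models r@p$ iff $c_p\ge1$ and $p(c_p)$ carries $r$;
- $c\models\langle a\rangle\psi$ iff $c$ has an $a$-successor that satisfies $\psi$;
- $c\models\langle a^-\rangle\psi$ iff $c$ has an $a$-predecessor that satisfies $\psi$;
- $c\models\mathsf F\psi$ iff some configuration $d\supseteq c$ satisfies $\psi$;
- $c\models\mathsf P\psi$ iff some configuration $d\subseteq c$ satisfies $\psi$.

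A trace is a *model* of $\varphi$ if its empty configuration satisfies $\varphi$. The until-free fragment of LTrL is obtained by dropping the propositions and $\mathsf P$, and applying $\langle a^-\rangle$ only to $\top$.

From now on, $n=|\varphi|+|\Sigma|+k$, and letters mention only propositions that occur in $\varphi$.

## 4. Spatial properties of configurations

Throughout this section we fix a finite or infinite trace. We show that each process can be coloured with exponentially many colours so that the truth of a subformula at $c$ depends only on the colours of the positions $c_p$.

### 4.1. Configurations of the same type can be sorted

A *product set* is a set of the form $\{c: c_p\in A_p\text{ for all }p\}$, where $c$ ranges over configurations and $A_p\subseteq\mathbb N$. Intersections of product sets are product sets. For a non-empty product set $K$, let $\min_q K$ and $\max_q K$ be the infimum and the supremum of $\{c_q:c\in K\}$. The latter may be $\infty$.

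The first lemma loosely resembles the total order on equivalent columns in [BMPS24]. Two members of a product set may cross, but they can be exchanged for two members that do not.

**Lemma 4.1.** *A non-empty product set $K$ is closed under binary union and intersection. Moreover:*

1. *$\bigcap K$ is the least member of $K$, and, if the trace is finite, $\bigcup K$ is the greatest;*
2. *a configuration $c$ is contained in a member of $K$ iff $c\subseteq\bigcup K$ iff $c_q\le\max_qK$ for all $q$;*
3. *a configuration $c$ contains a member of $K$ iff $c_q\ge\min_qK$ for all $q$.*

*Proof.* Each coordinate of $c\cup d$ or $c\cap d$ is the corresponding coordinate of $c$ or of $d$. This gives closure. For the three items, choose for each $q$ a member with a suitable $q$-coordinate, and take the intersection or the union of these $k$ members. ∎

Two configurations $c,d$ are *$h$-similar* if $\ell(p,c_p+s)=\ell(p,d_p+s)$ for all $p$ and all $s$ with $|s|\le h$. A *type* is a class of $n$-similarity. Types are product sets. There are at most $4^n$ letters, including the blank, so there are at most $\gamma=4^{n^2(2n+1)}$ types.

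### 4.2. A covering property

A *threshold* is a pair $(p,t)$ with $t\in\mathbb N$. Its two *sides* are $\{c:c_p\le t\}$ and $\{c:c_p>t\}$. For a set $\Theta$ of thresholds, a *$\Theta$-half* is a side of a threshold in $\Theta$, or the set of all configurations. Every half is a product set. It is also *convex*: it contains every configuration that lies between two of its members. We write $c\equiv_\Theta d$ if no threshold in $\Theta$ separates $c$ from $d$.

Thresholds cut the configurations into boxes. To deal with $\mathsf F$ and $\mathsf P$, one could add new thresholds at the extremal coordinates of each type in each box. This would raise their number to the power $k$ at every modality, and give a doubly exponential total. The next lemma shows that the walls of a box can be considered one at a time.

**Lemma 4.2 (Covering).** *Let $S$ be a type and let $H_1,\dots,H_m$ be halves, with $m\geq 1$. Suppose that $K=S\cap H_1\cap\dots\cap H_m$ is non-empty. A configuration $c$ is contained in a member of $K$ iff, for each $j$, it is contained in a member of $S\cap H_j$. The same holds with "contains" in place of "is contained in".*

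*Proof.* The left-to-right implications are trivial. Fix $d_0\in K$.

Suppose that $c\subseteq d_j\in S\cap H_j$ for each $j\geq1$. By Lemma 4.1, we may replace $d_j$ by $d_j\cup d_0$. Then $d=d_1\cap\dots\cap d_m$ belongs to $S$ and contains $c$. For each $j$ we have $d_0\subseteq d\subseteq d_j$, so $d\in H_j$ by convexity. Hence $d\in K$.

Suppose instead that $c\supseteq d_j\in S\cap H_j$ for each $j\geq1$. Replace $d_j$ by $d_j\cap d_0$, and let $d=d_1\cup\dots\cup d_m$. Then $d\in S$, $d\subseteq c$, and $d_j\subseteq d\subseteq d_0$. Again $d\in K$. ∎

### 4.3. A finite characterization of configurations

Let $\Theta_0=\emptyset$. The set $\Theta_{h+1}$ consists of:

- the pairs $(p,t-1)$, $(p,t)$, and $(p,t+1)$, for $(p,t)\in\Theta_h$;
- the pairs $(q,\max_q(S\cap H))$ and $(q,\min_q(S\cap H)-1)$, for every process $q$, type $S$, and $\Theta_h$-half $H$ with $S\cap H\ne\emptyset$.

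Pairs whose second component is $-1$ or $\infty$ are omitted. We have $|\Theta_{h+1}|\le3|\Theta_h|+2k\gamma(2|\Theta_h|+1)$. Therefore

$$|\Theta_n|+1\le(7k\gamma)^n=2^{O(n^4)}.$$

**Lemma 4.3.** *Let $h\le n$. If $c$ and $d$ are $h$-similar and $c\equiv_{\Theta_h}d$, then they satisfy the same formulas of modal depth at most $h$.*

*Proof.* We use induction on $h$. Atoms are determined by $0$-similarity, and Boolean connectives are immediate. Let $c,d$ satisfy the hypothesis for $h+1$, and let $\psi$ have depth at most $h$.

By Lemma 3.1, either both $c$ and $d$ have an $a$-successor or neither has. If they do, the successors are $h$-similar. They are also $\equiv_{\Theta_h}$-equivalent, because $\Theta_{h+1}$ contains the shifts of $\Theta_h$. So $c$ and $d$ agree on $\langle a\rangle\psi$. The argument for $\langle a^-\rangle\psi$ is the same.

By induction, the configurations that satisfy $\psi$ form a union of non-empty sets $K=S\cap H_1\cap\dots\cap H_m$, where $S$ is a type and the $H_j$ are $\Theta_h$-halves. By Lemmas 4.1 and 4.2, $c$ is contained in a member of $K$ iff $c_q\le\max_q(S\cap H_j)$ for all $q$ and $j$. Likewise, $c$ contains a member of $K$ iff $c_q\geq\min_q(S\cap H_j)$ for all $q$ and $j$. Each of these inequalities is trivial or describes a side of a threshold in $\Theta_{h+1}$. So $c$ and $d$ agree on $\mathsf F\psi$ and $\mathsf P\psi$. ∎

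Give position $i$ of process $p$ the *colour* that consists of

- the letters $\ell(p,i-n),\dots,\ell(p,i+n)$, and
- the number of thresholds $(p,t)\in\Theta_n$ with $t<i$.

Let $\mathrm{col}(c)$ be the tuple of the colours of the positions $c_p$. A *cell* is a maximal set of configurations with the same tuple. Lemma 4.3 yields the following.

**Theorem 4.4.** *The colours belong to a set of size $2^{O(n^4)}$ that does not depend on the trace. The number of cells is at most $M$, for some $M=2^{O(n^5)}$. Every cell is a product set, and every subformula of $\varphi$ has a constant truth value on it.*

## 5. Satisfiability for UTL belongs to EXPSPACE

**Theorem 5.1.** *There is an automaton that accepts exactly the finite and infinite words whose traces are models of $\varphi$. It uses Büchi acceptance on infinite words. Its states have $2^{n^{O(1)}}$ bits, and its transitions can be computed in exponential space.*

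The automaton guesses a colouring and a table of truth values. We first describe the conditions that make such a guess correct.

Consider any assignment of colours, from the set in Theorem 4.4, to the positions of the processes. Call it *faithful* if the colour of each position $i$ of $p$ shows the true letters $\ell(p,i)$ and $\ell(p,i+1)$. In this case $\mathrm{col}(c)$ shows which atoms hold at $c$. By Lemma 3.1, it also shows which successors and predecessors $c$ has.

For a tuple $\kappa$, let $K_\kappa$ be the product set $\{c:\mathrm{col}(c)=\kappa\}$, and call $\kappa$ *realized* if $K_\kappa\ne\emptyset$. A *table* $\mathrm{val}$ maps tuples to sets of subformulas of $\varphi$. We abbreviate $\mathrm{val}(\mathrm{col}(c))$ to $\mathrm{val}(c)$. The table is *exact* if, for every $c$, $\mathrm{val}(c)$ is the set of subformulas true at $c$.

**Lemma 5.2.** *Under a faithful colouring, a table is exact iff the following conditions hold for all subformulas of the displayed forms.*

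1. *For realized $\kappa$, the set $\mathrm{val}(\kappa)$ agrees with $\kappa$ on atoms and respects $\neg$ and $\wedge$. It omits $\langle a\rangle\psi$ if $\kappa$ shows no $a$-successor, and it omits $\langle a^-\rangle\psi$ if $\kappa$ shows no $a$-predecessor.*
2. *If $c\to_ad$, then $\langle a\rangle\psi\in\mathrm{val}(c)$ iff $\psi\in\mathrm{val}(d)$, and $\langle a^-\rangle\psi\in\mathrm{val}(d)$ iff $\psi\in\mathrm{val}(c)$.*
3. *If $c\subseteq d$, then $\psi\in\mathrm{val}(d)$ implies $\mathsf F\psi\in\mathrm{val}(c)$, and $\psi\in\mathrm{val}(c)$ implies $\mathsf P\psi\in\mathrm{val}(d)$.*
4. *Let $\kappa$ be realized. If $\mathsf F\psi\in\mathrm{val}(\kappa)$, there is a realized $\kappa'$ with $\psi\in\mathrm{val}(\kappa')$ and $\bigcup K_\kappa\subseteq\bigcup K_{\kappa'}$. If $\mathsf P\psi\in\mathrm{val}(\kappa)$, there is a realized $\kappa'$ with $\psi\in\mathrm{val}(\kappa')$ and $\bigcap K_{\kappa'}\subseteq\bigcap K_\kappa$.*

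*Proof.* If the conditions hold, exactness follows by induction on subformulas. Lemma 4.1 turns the inclusions in (4) into witnesses for $\mathsf F\psi$ and $\mathsf P\psi$.

Conversely, an exact table clearly satisfies (1)–(3). For the second half of (4), take a witness for $\mathsf P\psi$ at the least member of $K_\kappa$, and let $\kappa'$ be its tuple.

Suppose that the first half of (4) fails. For each realized $\kappa'$ with $\psi\in\mathrm{val}(\kappa')$, choose a member of $K_\kappa$ that is not contained in $\bigcup K_{\kappa'}$. The union of these finitely many members belongs to $K_\kappa$. It is contained in no configuration that satisfies $\psi$, which contradicts $\mathsf F\psi\in\mathrm{val}(\kappa)$. ∎

*Proof of Theorem 5.1.* At the start, the automaton guesses:

- the colour of position $0$ of each process, and a table with $\varphi\in\mathrm{val}(\emptyset)$;
- the relation $\{(\mathrm{col}(c),\mathrm{col}(d)):c\subseteq d\}$, which also identifies the realized tuples;
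- for each $a$, the relation $\{(\mathrm{col}(c),\mathrm{col}(d)):c\to_ad\}$;
- the tuples $\kappa'$ required by condition (4).

Conditions (1)–(3) are checked on these data alone. On reading an event, the automaton guesses the colours of the positions that the event creates. For each realized $\kappa$, it also guesses whether the event belongs to two sets $L_\kappa$ and $U_\kappa$, intended to be $\bigcap K_\kappa$ and $\bigcup K_\kappa$. The inclusions of condition (4) are then checked event by event. It remains to verify the guesses.

*Faithfulness.* The automaton remembers the current colour of each process and compares it with the next event of that process. An acceptance condition ensures that every announced event eventually occurs.

*The relations.* We use an auxiliary nondeterministic automaton, the *scanner*. It puts each event into zone $0$, $1$, or $2$, so that zones never decrease along a process. Zone $0$ is then a configuration $c$, and zones $0$ and $1$ together form a configuration $d\supseteq c$. Every pair $c\subseteq d$ arises in this way on all sufficiently long prefixes.

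The scanner stores the current zone of each process and the tuples $\mathrm{col}(c)$ and $\mathrm{col}(d)$. It also stores whether $d\setminus c$ is empty, a single event with a given action, or larger. It therefore has $2^{n^{O(1)}}$ states.

Our automaton maintains the set of reachable scanner states, which plays the role of a row blueprint. It checks that every pair of tuples shown there belongs to the appropriate guessed relations, and that every guessed pair is eventually shown.

*The sets $L_\kappa$ and $U_\kappa$.* For each realized $\kappa$, three checks are made.

(a) No member of $K_\kappa$ omits an event of $L_\kappa$ or contains an event outside $U_\kappa$. This uses the subset construction on a scanner with one extra bit that records such an event.

(b) The set $L_\kappa$ is a configuration with tuple $\kappa$. The automaton follows $L_\kappa$ along each process and guesses a point after which it has no more events.

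(c) Every finite subset of $U_\kappa$ is contained in a member of $K_\kappa$. The automaton maintains the set $R$ of scanner states reached by runs that have put all events of $U_\kappa$ read so far into zone $0$. On a finite word, it checks at the end that some state in $R$ shows $\mathrm{col}(c)=\kappa$. On an infinite word, it works in rounds, as in the breakpoint construction of [MH84]. A round starts with a copy of $R$, updates the copy by unrestricted scanner moves, and ends when the copy contains a state showing $\mathrm{col}(c)=\kappa$. Property (c) holds iff every round ends.

Together, (a)–(c) say that $L_\kappa=\bigcap K_\kappa$ and $U_\kappa=\bigcup K_\kappa$.

The automaton stores exponentially many objects of exponential size. Its exponentially many Büchi conditions can be merged with a counter. If it accepts, the table is exact by Lemma 5.2, so the trace is a model. Conversely, a model has a faithful colouring with an exact table by Theorem 4.4, and the correct guesses lead to acceptance. ∎

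An on-the-fly emptiness test and Savitch's theorem give the upper bound. For model checking, take the product of the system with the automaton for $\neg\varphi$.

**Corollary 5.3.** *Satisfiability for UTL, over finite or over infinite traces, belongs to EXPSPACE, with the alphabet as part of the input. So does the problem of deciding whether all words accepted by a given finite or Büchi automaton have traces that are models of $\varphi$.*

## 6. Over cographs, finite satisfiability belongs to NEXPTIME

A *cograph* is a graph with no induced path on four vertices. We use a classical fact [CLS81]: any set of at least two vertices of a cograph splits into two non-empty parts with either all edges or no edges between them.

**Theorem 6.1.** *If the dependence graph is a cograph and $\varphi$ has a finite model, then it has one with at most $(7M^2)^{|\Sigma|}=2^{O(n^6)}$ events. Hence finite satisfiability over cographs belongs to NEXPTIME.*

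The proof is by contraction. Fix a finite trace $T$ with the cells of Theorem 4.4. Call a configuration *extremal* if it is the least or the greatest member of its cell. There are at most $2M$ extremal configurations.

A non-empty set $X$ of events is a *module* if each event outside $X$ is below all of $X$, above all of $X$, or concurrent with all of $X$. Modules are convex. We write $X^\downarrow$ for the set of events outside $X$ that are below $X$. Both $X^\downarrow$ and $X^\downarrow\cup X$ are configurations. A configuration *splits* $X$ if it contains some, but not all, events of $X$.

**Lemma 6.2 (Contraction).** *Let $X$ be a module of $T$, and let $T'$ be the trace of the word obtained by deleting $X$. Suppose that:*

1. *$X^\downarrow$ and $X^\downarrow\cup X$ lie in the same cell;*
2. *no extremal configuration splits $X$;*
3. *the order of $T'$ is the restriction of the order of $T$.*

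*Then $T'$ is a model of $\varphi$ iff $T$ is.*

*Proof.* A *lift* of a configuration $c'$ of $T'$ is a configuration of $T$ equal to $c'$ or to $c'\cup X$. By (3):

- $c'$ is a lift iff it contains no event above $X$;
- $c'\cup X$ is a lift iff $c'\supseteq X^\downarrow$.

At least one of these cases applies. Conversely, a configuration $c$ of $T$ that does not split $X$ is a lift of $c\setminus X$.

If $c'$ has two lifts, they lie in the same cell. Indeed, they agree on the processes that have no event in $X$. On the other processes, their coordinates are those of $X^\downarrow$ and $X^\downarrow\cup X$, so (1) applies.

We prove by induction that $c'$ and its lifts satisfy the same subformulas. By the last paragraph, we may choose the lift in each case. Boolean connectives are immediate.

*Atoms.* The last $p$-events of $c'$ and of a lift $c$ can differ only if that of $c$ lies in $X$. They are then the last $p$-events of $X^\downarrow$ and $X^\downarrow\cup X$, which have the same letter by (1).

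*The case $\langle a\rangle\psi$.* Let $c$ be the largest lift. No event of $X$ can be added to $c$, since otherwise $c=c'\supseteq X^\downarrow$ and $c'\cup X$ would be a larger lift. An event $e\notin X$ can be added to $c$ in $T$ iff it can be added to $c'$ in $T'$. For the right-to-left direction, note that if $e$ is above $X$, then $c'\supseteq X^\downarrow$ and so $c\supseteq X$. Finally, $c\cup\{e\}$ is a lift of $c'\cup\{e\}$.

*The case $\langle a^-\rangle\psi$.* Let $c$ be the smallest lift. Either $c=c'$, or $c'$ contains an event above $X$. In both cases $c$ and $c'$ have the same maximal events. For each such event $e$, the set $c\setminus\{e\}$ is a lift of $c'\setminus\{e\}$.

*The cases $\mathsf F\psi$ and $\mathsf P\psi$.* Taking the smallest lift preserves inclusion, so witnesses in $T'$ give witnesses in $T$. A witness in $T$ can be replaced by the greatest member of its cell, for $\mathsf F$, or by the least, for $\mathsf P$. By (2), the new witness does not split $X$. Removing $X$ from it gives a witness in $T'$.

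The lemma follows because the empty configuration is a lift of itself. ∎

*Proof of Theorem 6.1.* Let $T$ be a shortest finite model, and let $B=7M^2$. We show by induction on $j$ that a module $Y$ in which at most $j$ actions occur has at most $B^j$ events. The bound then follows by taking $Y$ to be the set of all events.

If at least two actions occur in $Y$, split them into parts $\Gamma_1,\Gamma_2$ by the cograph property.

Suppose that no action of $\Gamma_1$ depends on one of $\Gamma_2$. As $Y$ is convex, its $\Gamma_1$-events are concurrent with its $\Gamma_2$-events. These two sets are modules, so $|Y|\le2B^{j-1}$.

In the remaining cases we divide $Y$ into *blocks* $Y_1<\dots<Y_m$. If only one action occurs, the blocks are single events. Otherwise, they are the maximal runs of $\Gamma_1$-events and of $\Gamma_2$-events in the word restricted to $Y$. Every union of consecutive blocks is a module, and each block has at most $B^{j-1}$ events. Events in blocks whose indices differ by an odd number have dependent actions. It suffices to prove that $m\le B$.

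Mark $Y_1$ and $Y_m$. For each extremal configuration that splits $Y$, also mark the first block that it does not contain. Suppose that some $2M$ consecutive blocks $Y_{s+1},\dots,Y_{s+2M}$ are unmarked. Put $Z_i=Y^\downarrow\cup Y_1\cup\dots\cup Y_i$. Two of the $M+1$ configurations $Z_s,Z_{s+2},\dots,Z_{s+2M}$ lie in the same cell, say $Z_i$ and $Z_{i'}$ with $i<i'$.

We check that $X=Y_{i+1}\cup\dots\cup Y_{i'}$ satisfies the hypotheses of Lemma 6.2. Condition (1) holds because $X^\downarrow=Z_i$. Condition (2) holds because $X$ contains no marked block.

For (3), let $e<f$ be events outside $X$ that are joined by a chain of dependent events passing through $X$. Then $e\le y$ for some $y\in Y_i$, and $y'\le f$ for some $y'\in Y_{i'+1}$. The chains from $e$ to $y$ and from $y'$ to $f$ avoid $X$. The actions of $y$ and $y'$ are dependent, since $i'+1-i$ is odd. Hence $e<f$ in $T'$.

Lemma 6.2 now gives a shorter model, a contradiction. There are thus at most $2M+2$ marked blocks, separated by runs of fewer than $2M$ unmarked ones. So $m\le 2M+2+(2M+1)(2M-1)\le B$.

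A trace with $N$ events has at most $(N+1)^k$ configurations. One can therefore guess a small model and evaluate $\varphi$ on it in exponential time. ∎

## 7. The two-variable logic of configurations is elementary

Let $\mathrm{FO}^2$ be first-order logic with two variables ranging over configurations, the binary relations $\subseteq$ and $\to_a$, and the unary predicates $r@p$. It contains UTL. It can also express the modality $\mathsf C\psi$, which says that $\psi$ holds at some configuration *incomparable* with the current one.

**Theorem 7.1.** *Satisfiability for $\mathrm{FO}^2$, over finite or over infinite traces, is decidable in fourfold exponential time.*

Call a formula *$\lambda$-local* if, on every trace, the positions can be coloured with $\lambda$ colours so that its truth at $c$ depends only on the tuple of colours of $c$. We take $\lambda\ge2$, and again call the resulting product sets cells. The main step is to show that $\mathsf C$ preserves locality. We first record a way of mixing configurations.

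**Lemma 7.2.** *Let $c,d,d'$ be configurations such that $\{p:d_p>c_p\}=\{p:d'_p>c_p\}$, and call this set $A$. Some configuration has the coordinates of $d'$ on $A$ and those of $d$ outside $A$.*

*Proof.* The set $(d\cap c)\cup(d'\setminus c)$ contains exactly the first $d'_p$ events of each $p\in A$, and exactly the first $d_p$ events of each $p\notin A$. ∎

**Lemma 7.3.** *If $\psi$ is $\lambda$-local, then $\mathsf C\psi$ is $\lambda^{O(k^2)}$-local.*

*Proof.* For distinct processes $p,q$, define the non-decreasing function

$$g(j)=\sup\{d_p: d\models\psi,\ d_q<j\},$$

with $\sup\emptyset=-1$. Then $c\models\mathsf C\psi$ iff $c_p<g(c_q)$ for some pair $p,q$. Fix a pair, and let $V$ be the set of values of $g$. Define the finite numbers

$$\alpha(i)=|\{v\in V:v\le i\}|,\qquad\beta(j)=|\{v\in V:v\le g(j)\}|.$$

We have $i<g(j)$ iff $\alpha(i)<\beta(j)$. We claim that, for every configuration $c$,

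$$|\alpha(c_p)-\beta(c_q)|\le\rho,\qquad\text{where }\rho=(2\lambda)^k+1.$$

For $v\in V\cap\mathbb N$, let $j_v$ be the least $j$ with $g(j)=v$. There is a configuration $d^v\models\psi$ with $d^v_p=v$ and $d^v_q=j_v-1$. The difference to be bounded counts the values $v\in V$ in one of two ranges.

- If $c_p<v\le g(c_q)$ and $v\ne\infty$, then $d^v_p>c_p$ and $d^v_q<c_q$.
- If $g(c_q)<v\le c_p$, then $d^v_p\le c_p$ and $d^v_q\ge c_q$. Equality $d^v_q=c_q$ holds for at most one $v$.

So, with at most one exception, each counted value $v$ has a configuration $d^v$ that is strictly ahead of $c$ on exactly one of $p$ and $q$.

If the claim fails, there are two such values $v<v'$ for which $d^v$ and $d^{v'}$ lie in the same cell and are strictly ahead of $c$ on the same processes. Apply Lemma 7.2 to them, in the appropriate order. We obtain a configuration in that cell with $p$-coordinate $v'$ and $q$-coordinate $j_v-1$. It satisfies $\psi$, so $g(j_v)\ge v'>v$, a contradiction.

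By the claim, the residues of $\alpha(c_p)$ and $\beta(c_q)$ modulo $2\rho+1$ determine whether $c_p<g(c_q)$. Colour each position with its residues for all pairs that involve its process. This takes at most $(2\rho+1)^{2k}$ colours. ∎

*Proof of Theorem 7.1.* We first translate the sentence into UTL extended with $\mathsf C$, following the translation for words in [EVW02]. Two configurations are equal, one step apart, comparable and at least two steps apart, or incomparable. Each case is expressed by modalities. For instance, "at least two steps later" is $\bigvee_{a,b}\langle a\rangle\langle b\rangle\mathsf F$.

To remove a quantifier $\exists y$, distinguish these cases and the truth values of the subformulas whose only free variable is $x$. This multiplies the size by $2^{O(n)}$ and adds at most $3$ to the modal depth. The final formula has size $2^{O(n^2)}$ and modal depth at most $3n$.

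Atoms are $2$-local, and conjunction multiplies the numbers of colours. Every modality turns a $\lambda$-local formula into a $\lambda^{O(k^2)}$-local one:

- for $\langle a\rangle$ and $\langle a^-\rangle$, record the colour of the adjacent position and the action needed in Lemma 3.1;
- for $\mathsf F$ and $\mathsf P$, Lemma 4.1 requires one threshold on each process for each cell;
- for $\mathsf C$, apply Lemma 7.3.

Hence one colouring with $2^{2^{O(n^2)}}$ colours serves all subformulas.

Enumerate all tables over these colours, and all choices of colours for the positions $0$, that put the formula in $\mathrm{val}(\emptyset)$. A table is exact iff it obeys the semantic clause of every subformula. Each modal clause has the form

$$\forall c\,\big(\theta\in\mathrm{val}(c)\leftrightarrow\exists d\,(R(c,d)\wedge\psi\in\mathrm{val}(d))\big),$$

where $R$ is the relation of the modality. The other clauses need only the quantifier $\forall c$.

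Write $c$ and $d$ as two extra bits on each event of the coloured word. The quantifier-free conditions, and the condition of being a configuration, are then recognized by automata of doubly exponential size. Removing the quantifiers takes projections and two nested complementations, each at exponential cost [Saf88]. The product over all clauses has fourfold exponential size, and we test it for emptiness. ∎

## 8. Hardness of UTL

**Theorem 8.1.** *Fix a distributed alphabet. Finite satisfiability for UTL is PSPACE-hard. It is NEXPTIME-hard if some two actions are independent. If the dependence graph is not a cograph, satisfiability is EXPSPACE-hard over both finite and infinite traces. The reductions use only the modalities $\langle a\rangle$ and $\mathsf F$.*

We reduce from tiling problems. An instance consists of a set of tiles, horizontal and vertical compatibility relations, a first and a last tile, and a number $m$ in unary. It asks for a compatible tiling of a rectangle that begins with the first tile and ends with the last one. The problem is PSPACE-complete for width $m$, NEXPTIME-complete for a square of side $2^m$, and EXPSPACE-complete for width $2^m$ [vEB97]. In the first and third cases the height is arbitrary.

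Events carry propositions that encode tiles, binary numbers, and their own action. Unused actions $a$ are forbidden by $\mathsf G\neg\langle a\rangle\top$. We use two kinds of constraints.

A *line constraint* is a Boolean condition on consecutive events of a process $p$. It is imposed by a formula

$$\mathsf G\bigwedge_{a:\,p\in\mathrm{loc}(a)}(\langle a\rangle\top\to\chi_a),$$

where $\chi_a$ reads the older event through $r@p$ and the newer one through $\langle a\rangle r@p$. The first event of $p$ is recognized by the absence of an action proposition before it.

A *pair constraint* is a Boolean condition on all concurrent pairs of an $a$-event and a $b$-event, where $a$ and $b$ are independent. Two distinct events are concurrent iff there is a configuration to which each of them can be added. So the constraint is imposed by

$$\mathsf G\big(\langle a\rangle\top\wedge\langle b\rangle\top\to\langle a\rangle\langle b\rangle\chi\big),$$

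where $\chi$ reads the two events on a process of $a$ and a process of $b$.

*Proof of Theorem 8.1.* **PSPACE.** Use one action $a$, and list the tiles row by row with their column numbers. Line constraints handle the first tile, the numbering, and horizontal compatibility. Vertical compatibility is checked with $\langle a\rangle^m$. An $\mathsf F$-formula requires the last tile in the last column.

**NEXPTIME.** Use independent actions $a$ and $b$. Line constraints make each of the two chains list addresses of the square in order from the first, each with a tile, starting with the first tile. Two $\mathsf F$-formulas force both chains to reach the final address with the last tile. Every $a$-event is concurrent with every $b$-event. A pair constraint requires equal tiles at equal addresses, and compatible tiles at adjacent addresses.

**EXPSPACE.** Let $a_0,s_0,s_1,a_1$ be an induced path, in this order. Choose a process $p_j$ shared by $a_j$ and $s_j$, for $j=0,1$, and a process $p$ shared by $s_0$ and $s_1$. Since the path is induced, each of these processes takes part in exactly two of the four actions.

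The intended model is the trace of

$$R_0\,s_0\,R_1\,s_1\,R_2\,s_0\,R_3\,s_1\cdots,$$

where the *row* $R_i$ consists of $2^m$ events with action $a_{i\bmod2}$. Each of them carries a tile, its column, and $i\bmod 4$. The *separator* after $R_i$ repeats the row number and the last tile of $R_i$.

In this trace, $R_i$ is concurrent with $R_{i+1}$. Indeed, a chain from one to the other would have to pass through separators of both kinds, and only one separator lies between them. On the other hand, $R_i$ is below $R_{i+3}$, through the separators that follow $R_i$ and $R_{i+1}$. So two rows with different actions are concurrent exactly when they are consecutive.

We impose the following conditions.

- Line constraints on $p_j$ make it alternate between full rows and separators, starting with row number $j$ and increasing it by $2$ modulo $4$. They also enforce the column numbering, the contents of separators, horizontal compatibility, and the first tile.
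- A line constraint on $p$ makes $s_0$ and $s_1$ alternate, starting with $s_0$.
- A pair constraint requires vertical compatibility of concurrent $a_0$- and $a_1$-events in the same column. The row numbers modulo $4$ tell which of them is the lower one.
- An $\mathsf F$-formula requires a separator that carries the last tile.

In any model, consider such a separator together with the events below it. Every pair of dependent events lies on $p_0$, $p_1$, or $p$, so these events form a trace of the intended shape. They therefore give a tiling. Conversely, a tiling gives a finite model.

To obtain an infinite model as well, first add a blank tile to the instance. Horizontally, it is compatible only with itself. Vertically, it may follow any tile and may be followed only by itself. This does not affect solvability, and any tiling can now be continued forever with blank rows. ∎

When the dependence graph is complete, traces are words and configurations are prefixes. UTL then translates in polynomial time into LTL with past, which belongs to PSPACE [SC85]. Together with Corollary 5.3 and Theorems 6.1 and 8.1, this gives the classification.

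**Theorem 8.2.** *Satisfiability for UTL is EXPSPACE-complete, over finite and over infinite traces. For a fixed alphabet, finite satisfiability is PSPACE-complete if the dependence graph is complete, NEXPTIME-complete if it is a cograph that is not complete, and EXPSPACE-complete otherwise.*

## 9. Conclusions

Adding the past to the until-free logic of global states does not change its complexity. The reason is the covering property of Section 4: the extremal configurations of a box are determined by its walls one at a time, so each modality multiplies the number of thresholds by only an exponential factor. Over finite traces, exponential space is required by exactly those alphabets that allow an unbounded sequence of overlapping concurrent rows, unless NEXPTIME equals EXPSPACE.

Three questions remain. We have proved the NEXPTIME bound for cographs only over finite traces. Our lower bounds use propositions on events, so the classification may differ for small alphabets when formulas can mention only actions. Finally, the exact complexity of the two-variable logic lies between EXPSPACE and fourfold exponential time.
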